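\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.3cm,right=3.3cm,bottom=2.7cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ent}{\mathbf{H}}
\newcommand{\dss}{\mathbf{D}}
\newcommand{\dff}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Discrete waiting times without iteration]
{Waiting times in discretized porous~medium and thin~film equations: proofs without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Fischer and Matthes showed that Lagrangian discretizations of the porous medium
  and thin film equations have a waiting time:
  for flat initial data, the edge of the support stays almost at rest
  during a time interval that does not shrink with the mesh width.
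  We give short, self-contained proofs of both of their theorems,
  using neither cut-off functions nor a Stampacchia iteration.
  For the porous medium equation, the particle positions are compared with an explicit barrier.
  For the thin film equation, we derive one differential inequality
  for an exponentially weighted entropy.
  The resulting bounds are linear in time and imply the original ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equations and their waiting times}
This paper gives simpler proofs of the two main theorems of Fischer and Matthes \cite{FM}.
These theorems concern spatial discretizations, on the real line,
of the \emph{porous medium} equation
\begin{align}
  \label{eq:PME}
  \partial_tu=\partial_{xx}(u^m),\qquad m>1,
\end{align}
and of the \emph{thin film} equation
\begin{align}
  \label{eq:TF}
  \partial_tu=-\partial_x(u\,\partial_{xxx}u).
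\end{align}
(In \cite{FM}, equation \eqref{eq:TF} carries a factor $\frac12$, which only rescales time.
The schemes studied below are exactly those of \cite{FM}.)
Throughout, the initial datum $\bar u$ is continuous, has unit mass,
is positive on a bounded interval $(a,b)$, and vanishes elsewhere.
We write $\bar\xi(\ell):=\int_a^\ell\bar u\dd x$ for the mass to the left of $\ell$.

For both equations, the support of the solution spreads with finite speed;
see \cite{VazquezBook} for \eqref{eq:PME},
and \cite{BernisFriedman,BBD,Bernis} for \eqref{eq:TF} with zero contact angle.
The spreading need not begin at once.
If $\bar u$ grows no faster than $(x-a)^{2/(m-1)}$ or $(x-a)^4$, respectively,
then the left edge does not advance during a positive \emph{waiting time}.
For \eqref{eq:PME}, this is a consequence of comparison principles,
and the sharp criterion is a bound on $\bar\xi$, see \cite{Vazquez,AlvarezDiaz}.
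For thin film equations, where comparison fails,
the effect was established by Dal Passo, Giacomelli and Gr\"un \cite{DGG}
by means of localized integral estimates and an extension of Stampacchia's lemma.
Quantitative and sharp forms of their result are found in \cite{GG,DF}.
Fischer and Matthes transferred that method to the discrete setting, for both equations.

\subsection{Lagrangian picture}
For $\xi\in[0,1]$, let $X(t;\xi)$ be the point that has mass $\xi$ to its left at time $t$,
and let $Z=1/\partial_\xi X$ be the density at that point.
Formally, \eqref{eq:PME} and \eqref{eq:TF} turn into
\begin{align}
  \label{eq:X}
  \partial_tX=-\partial_\xi(Z^m)
  \qquad\text{and}\qquad
  \partial_tX=\partial_\xi\Big[\frac12Z^3\partial_{\xi\xi}Z+\frac14Z^2\partial_{\xi\xi}(Z^2)\Big].
\end{align}
The left edge of the support is $X(t;0)$.
The critical profiles are $Z\sim\xi^{2/(m+1)}$ and $Z\sim\xi^{4/5}$, respectively.

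\subsection{Discretization}
Fix $K\ge2$ and a mesh $0=\xi_0<\xi_1<\dots<\xi_K=1$, with cell masses $h_j:=\xi_j-\xi_{j-1}$.
The unknowns are positions $x_0(t)<\dots<x_K(t)$, and the associated densities are
\begin{align}
  \label{eq:z}
  z_j:=\frac{h_j}{x_j-x_{j-1}}\quad\text{for $j=1,\dots,K$},\qquad z_0:=z_{K+1}:=0.
\end{align}
We label cells by integers, so our $z_j$ is the $z_{j-1/2}$ of \cite{FM}.
With the difference operators $\dff$ and $\Delta$ from Section \ref{sct:prelim},
the schemes for \eqref{eq:X} read, for $k=0,\dots,K$,
\begin{align}
  \label{eq:dPME}
  \dot x_k&=-\dff_k(z^m),\\
  \label{eq:dTF}
  \dot x_k&=\dff_kP,\qquad
  P_j:=\frac12z_j^3\Delta_jz+\frac14z_j^2\Delta_j(z^2),\qquad P_0:=P_{K+1}:=0.
\end{align}
The initial positions $\bar x_k\in[a,b]$ are determined by
\begin{align}
  \label{eq:init}
  \bar\xi(\bar x_k)=\xi_k;\quad\text{in particular, }\bar x_0=a.
\end{align}
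For the origin and the convergence of schemes of this type, we refer to \cite{GT,MO,OM}.
Recently, Di Francesco and Matthes \cite{DM} proved an Aronson--B\'enilan estimate
for the equidistant porous medium scheme, and deduced a bound on the growth of the support.

\subsection{Results}
Let $\Lambda\ge1$ be the largest ratio between the masses of two adjacent cells.

\begin{theorem}
  \label{thm:PME}
  Let $\beta:=\frac{m-1}{m+1}$ and $c:=4(1+\Lambda)(2/\beta)^m$. If
  \begin{align}
    \label{eq:bPME}
    \bar b:=\sup_{\ell\in(a,b)}\ \bar\xi(\ell)^{-\frac{3m-1}{m+1}}\int_a^\ell\bar u^m\dd x<\infty,
  \end{align}
  then the solution to \eqref{eq:dPME} and \eqref{eq:init} satisfies
  \begin{align}
    \label{eq:mainPME}
    |x_0(t)-a|\le c\,\xi_1^\beta\,\bar b^{\frac m{m-1}}\,t\le\xi_1^\beta\sqrt{\bar bt}
    \qquad\text{for }0\le t\le c^{-2}\,\bar b^{-\frac{m+1}{m-1}}.
  \end{align}
\end{theorem}

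\begin{theorem}
  \label{thm:TF}
  For every $\alpha>0$ there are $M,\tau>0$, depending only on $\alpha$, with the following property.
  If the mesh is equidistant, with $h_j=\delta:=1/K$, and if
  \begin{align}
    \label{eq:bTF}
    \bar b:=\sup_{\ell\in(a,b)}\ \bar\xi(\ell)^{-(1+\frac45\alpha)}\int_a^\ell\bar u^{1+\alpha}\dd x<\infty,
  \end{align}
  then the solution to \eqref{eq:dTF} and \eqref{eq:init} satisfies
  \begin{align}
    \label{eq:mainTF}
    |x_0(t)-a|\le M\delta^{\frac15}\,\bar b^{\frac4\alpha}\,t
    \le M\delta^{\frac15}\big(\bar b^4t^{1+\alpha}\big)^{\frac1{5+\alpha}}
    \qquad\text{for }0\le t\le\tau\,\bar b^{-\frac5\alpha}.
  \end{align}
\end{theorem}

The right-most bounds in \eqref{eq:mainPME} and \eqref{eq:mainTF} are Theorems 1 and 2 of \cite{FM},
where the first is stated with an additional factor $2$, and the second for $\alpha<\frac1{32}$.

The proofs in \cite{FM} split mass space dyadically.
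For each equation, a dissipation estimate with cut-off functions links one scale to the next,
and a Stampacchia iteration carries the information down to the first cell.
We proceed differently.
The scheme \eqref{eq:dPME} preserves the order of position vectors,
so one barrier proves Theorem \ref{thm:PME}, with no entropy at all.
For Theorem \ref{thm:TF}, we give the entropy the weight $e^{-\lambda\xi}$.
Such a weight can be absorbed into the unknown.
Localization then amounts to a pointwise expansion of the Laplacian (Lemma \ref{lem:expand}),
and the two functional inequalities that we need (Lemma \ref{lem:ineq})
contain no localizing weights and no error terms.
The outcome is a single differential inequality, which is integrated for all $\lambda$ at once.

Several ingredients come from earlier work.
Our barrier is a perturbation of the classical separable solution to \eqref{eq:PME},
and comparing positions is the discrete form of the mass comparison in \cite{Vazquez,AlvarezDiaz};
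a related property, contraction in a Wasserstein metric, was shown for a scheme of this type in \cite{GT}.
The entropy $\sum_jz_j^\alpha$ is the one used in \cite{FM}, following \cite{BBD,Bernis},
and Lemma \ref{lem:ineq} is an unweighted relative of
the summation by parts rule and the Gagliardo--Nirenberg inequality in \cite{FM}.
Conjugation with exponentials is familiar from heat kernel bounds \cite{Davies}.
A supremum over all scales was used for \eqref{eq:PME} with growing data in \cite{BCP},
and scale invariant bounds for thin films are propagated, by induction over scales, in \cite{DF}.
No result from these papers is used below.

\section{Preliminaries on the schemes}
\label{sct:prelim}

\subsection{Difference operators}
A \emph{grid function} is a vector $f=(f_1,\dots,f_K)$, extended by $f_0=f_{K+1}=0$.
Sums over $j$ run from $1$ to $K$. We set
\begin{align*}
  \dff_kf:=\frac{f_{k+1}-f_k}{\delta_k}\quad(0\le k\le K),\qquad
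  \Delta_jf:=\frac{\dff_jf-\dff_{j-1}f}{h_j}\quad(1\le j\le K).
\end{align*}
For \eqref{eq:dPME}, the weights are $\delta_k:=\frac12(h_k+h_{k+1})$, where $h_0:=h_{K+1}:=0$.
For \eqref{eq:dTF}, we take $\delta_k:=\delta$ for all $k$, so that
\begin{align*}
  \Delta_jf=\delta^{-2}(f_{j-1}-2f_j+f_{j+1}),\qquad \sum_jg_j\Delta_jf=\sum_jf_j\Delta_jg.
\end{align*}
This is the convention used in the thin film computations of \cite{FM}.
The general definitions there would give $\delta_0=\delta_K=\delta/2$ instead;
the appendix covers that variant as well.

Both schemes are smooth ODEs, whose solutions continue for as long as $z$ stays bounded.
Under \eqref{eq:dPME}, a cell of maximal density cannot shrink, so $\max_jz_j$ does not increase.
Under \eqref{eq:dTF}, Lemma \ref{lem:diss} with $\lambda=0$ will bound $z$.
Hence solutions are global.

\subsection{An expansion of the Laplacian}
The rest of this section is needed only for the thin film equation, so the mesh is equidistant.
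For a grid function $y$ with $y_1,\dots,y_K>0$, define
\begin{align}
  \label{eq:LQ}
  p_j:=\frac{y_{j-1}}{y_j}-1,\qquad q_j:=\frac{y_{j+1}}{y_j}-1,\qquad
  L_j:=p_j+q_j,\qquad Q_j:=p_j^2+q_j^2.
\end{align}

\begin{lemma}
  \label{lem:expand}
  Let $f_j=e^{-\sigma j}y_j^\gamma$ with $1\le\gamma\le2$ and $|\sigma|\le\frac1{200}$. Then
  \begin{align*}
    \left|\frac{\delta^2\Delta_jf}{f_j}-\gamma L_j\right|
    \le\Big(\gamma-1+\frac1{50}\Big)Q_j+802\,\sigma^2.
  \end{align*}
\end{lemma}
\begin{proof}
  We omit the index $j$.
  The quotient equals $e^\sigma(1+p)^\gamma+e^{-\sigma}(1+q)^\gamma-2$.
  For $s\ge-1$, Bernoulli's inequalities give
  \begin{align*}
    1+\gamma s\le(1+s)^\gamma\le(1+s)\big(1+(\gamma-1)s\big)=1+\gamma s+(\gamma-1)s^2.
  \end{align*}
  The left-hand side of the claim is therefore at most
  \begin{align*}
    (e^\sigma+e^{-\sigma}-2)+\gamma(e^{|\sigma|}-1)(|p|+|q|)+e^{|\sigma|}(\gamma-1)Q
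    \le2\sigma^2+4|\sigma|(|p|+|q|)+\Big(\gamma-1+\frac1{100}\Big)Q,
  \end{align*}
  and $4|\sigma|(|p|+|q|)\le\frac1{100}Q+800\sigma^2$.
\end{proof}

\subsection{Two discrete inequalities}
\begin{lemma}
  \label{lem:ineq}
  For $\alpha>0$, let $\dss:=\sum_jy_j^{5+\alpha}Q_j^2$, $S:=\sum_jy_j^\alpha$
  and $\mu:=\frac12\max_jy_j$. Then
  \begin{align*}
    \dss\le9\sum_jy_j^{5+\alpha}L_j^2
    \qquad\text{and}\qquad
    \mu^{5+4\alpha}\le S^3\,\dss.
  \end{align*}
\end{lemma}
\begin{proof}
  Put $R_j:=p_j^3(1+p_j)+q_j^3(1+q_j)$.
  Collecting the two terms that belong to each pair of adjacent cells, we find
  \begin{align*}
    \sum_jy_j^{5+\alpha}R_j
    =-\sum_{j=1}^{K-1}y_jy_{j+1}\big(y_{j+1}^\alpha-y_j^\alpha\big)(y_{j+1}-y_j)^3\le0.
  \end{align*}
  The first claim follows, because in each cell
  \begin{align}
    \label{eq:R}
    R=p^4+q^4+L(p^2-pq+q^2)\ge\frac12Q^2-\frac32|L|Q\ge\frac14\big(Q^2-9L^2\big).
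  \end{align}
  For the second claim, choose $i$ with $y_i=2\mu$,
  and let $n\ge1$ be minimal with $y_{i-n}\le\mu$; it exists since $y_0=0$.
  We have $y_j>\mu$ for $i-n<j\le i$, so $n\le S\mu^{-\alpha}$.
  By H\"older's inequality, and since $y_j^{1+\alpha}(y_j-y_{j-1})^4\le y_j^{5+\alpha}Q_j^2$,
  \begin{align*}
    \mu^4\le(y_i-y_{i-n})^4\le n^3\sum_{i-n<j\le i}(y_j-y_{j-1})^4
    \le S^3\mu^{-3\alpha}\,\mu^{-1-\alpha}\,\dss. &\qedhere
  \end{align*}
\end{proof}

\section{The discrete porous medium equation}
Here we prove Theorem \ref{thm:PME}. Set
\begin{align*}
  \kappa:=\bar b^{\frac1{m-1}},\qquad V:=c\kappa^m,\qquad T:=\frac1{2\kappa V}.
\end{align*}

\subsection{The barrier}
\begin{lemma}
  \label{lem:barrier}
  For $0\le t\le T$, the positions
  \begin{align*}
    w_k(t):=a+\kappa^{-1}\xi_k^\beta-Vt\,\big(\xi_k^\beta+\xi_1^\beta\big)
  \end{align*}
  increase strictly with $k$.
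  Their densities $\zeta$, defined as in \eqref{eq:z},
  satisfy $\dot w_k<-\dff_k(\zeta^m)$ for $k=0,\dots,K$.
\end{lemma}
\begin{proof}
  Let $r:=\kappa^{-1}-Vt\ge(2\kappa)^{-1}$.
  By the mean value theorem, $w_j-w_{j-1}=\beta r\eta_j^{\beta-1}h_j>0$
  for some $\eta_j\in(\xi_{j-1},\xi_j)$.
  Since $m(1-\beta)=1+\beta$, this means $\zeta_j^m=(\beta r)^{-m}\eta_j^{1+\beta}$,
  which also holds for $j=0$ with $\eta_0:=0$.
  For $k<K$, we have $0<\eta_{k+1}-\eta_k\le2\delta_k$
  and $\xi_{k+1}\le(1+\Lambda)\max(\xi_k,\xi_1)$. Hence
  \begin{align*}
    \dff_k(\zeta^m)\le2(1+\beta)\Big(\frac{2\kappa}\beta\Big)^m\xi_{k+1}^\beta
    <V\big(\xi_k^\beta+\xi_1^\beta\big)=-\dot w_k.
  \end{align*}
  For $k=K$, simply $\dff_K(\zeta^m)<0<-\dot w_K$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:PME}}
H\"older's inequality, \eqref{eq:init} and \eqref{eq:bPME} give
\begin{align*}
  \xi_k^m\le(\bar x_k-a)^{m-1}\int_a^{\bar x_k}\bar u^m\dd x
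  \le\big(\kappa(\bar x_k-a)\big)^{m-1}\xi_k^{\frac{3m-1}{m+1}}.
\end{align*}
Thus $\xi_k^\beta\le\kappa(\bar x_k-a)$, which says that $w_k(0)\le\bar x_k$ for all $k$.

This order persists on $[0,T]$.
Otherwise, for some $\eps>0$, there is a first time at which $x_k-w_k=-\eps$ for some $k$.
At that time $\dot x_k\le\dot w_k$.
Moreover, $k$ minimizes $x_k-w_k$, so $z_{k+1}\le\zeta_{k+1}$ and $z_k\ge\zeta_k$.
Lemma \ref{lem:barrier} then gives the contradiction
\begin{align*}
  \dot x_k=-\dff_k(z^m)\ge-\dff_k(\zeta^m)>\dot w_k.
\end{align*}

Since $\dot x_0=-z_1^m/\delta_0<0$, we conclude that
$a\ge x_0(t)\ge w_0(t)=a-c\kappa^m\xi_1^\beta t$ on $[0,T]$.
If $c^2\kappa^{m+1}t\le1$, then $t\le T$ because $c\ge2$,
and $c\kappa^mt\le\sqrt{\kappa^{m-1}t}=\sqrt{\bar bt}$.
This is \eqref{eq:mainPME}. \qed

\section{The discrete thin film equation}
We turn to Theorem \ref{thm:TF}.
Let $0<\alpha\le\frac18$; larger exponents are reduced to this case at the very end.
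The letter $C$ denotes positive constants that depend only on $\alpha$. Define
\begin{align*}
  \ent_\lambda(t):=\delta\sum_je^{-\lambda\xi_j}z_j(t)^\alpha
  \qquad\text{for }0\le\lambda\le\lambda_*:=\frac1{200\,\delta}.
\end{align*}

\subsection{The dissipation estimate}
\begin{lemma}
  \label{lem:diss}
  Let $\theta:=\frac\alpha{5+\alpha}$. Every solution to \eqref{eq:dTF} satisfies
  \begin{align*}
    \ddt\ent_\lambda\le C\lambda^{4+5/\alpha}\,\ent_{\theta\lambda}^{1+5/\alpha}
    \qquad\text{for }0\le\lambda\le\lambda_*.
  \end{align*}
\end{lemma}
\begin{proof}
  Put $\eps:=\lambda\delta/(5+\alpha)\le10^{-3}$ and $y_j:=e^{-\eps j}z_j$.
  We use the notation of \eqref{eq:LQ} and Lemma \ref{lem:ineq} for this $y$. Then
  \begin{align*}
    \delta S=\ent_{\theta\lambda},\qquad
    f_j:=e^{-\lambda\xi_j}z_j^{1+\alpha}=e^{-4\eps j}y_j^{1+\alpha},\qquad
    z_j^4f_j=y_j^{5+\alpha}.
  \end{align*}
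  By \eqref{eq:z} and \eqref{eq:dTF}, we have $\dot z_j=-z_j^2\Delta_jP$.
  The symmetry of $\Delta$ yields
  \begin{align}
    \label{eq:dH}
    \ddt\ent_\lambda=-\alpha\delta\sum_jP_j\Delta_jf
    =-\alpha(1+\alpha)\delta^{-3}\sum_jy_j^{5+\alpha}A_jB_j,
  \end{align}
  where
  \begin{align*}
    A_j:=\frac{\delta^2\Delta_jz}{2z_j}+\frac{\delta^2\Delta_j(z^2)}{4z_j^2},\qquad
    B_j:=\frac{\delta^2\Delta_jf}{(1+\alpha)f_j}.
  \end{align*}
  Both factors are close to $L_j$.
  Indeed, Lemma \ref{lem:expand} applies to $z$, $z^2$ and $f$,
  with $(\gamma,\sigma)=(1,-\eps)$, $(2,-2\eps)$ and $(1+\alpha,4\eps)$, and gives
  \begin{align*}
    |A-L|\le0.265\,Q+C\eps^2,\qquad|B-L|\le0.145\,Q+C\eps^2.
  \end{align*}
  Since $0.265^2+0.145^2<\frac1{10}$, Young's inequality shows that in each cell
  \begin{align*}
    2AB=L^2+(A+B-L)^2-(A-L)^2-(B-L)^2\ge L^2-\frac1{10}Q^2-C\eps^4.
  \end{align*}
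  Multiply by $y_j^{5+\alpha}$ and sum over $j$.
  With the two inequalities of Lemma \ref{lem:ineq},
  and with $\sum_jy_j^{5+\alpha}\le(2\mu)^5S$, we obtain
  \begin{align*}
    -2\sum_jy_j^{5+\alpha}A_jB_j
    \le C\eps^4\mu^5S-\Big(\frac19-\frac1{10}\Big)\dss
    \le\mu^5S\left[C\eps^4-\frac1{90}\Big(\frac{\mu^\alpha}S\Big)^4\right].
  \end{align*}
  The bracket can be positive only if $\mu^\alpha\le C\eps S$.
  In every case, the right-hand side is therefore at most $C\eps^4(\eps S)^{5/\alpha}S$.
  Now \eqref{eq:dH} gives
  $\ddt\ent_\lambda\le C(\eps/\delta)^{4+5/\alpha}(\delta S)^{1+5/\alpha}$, as claimed.
\end{proof}

\subsection{Integration in time}
Let $\nu:=1+\frac45\alpha$, and consider the continuous function
\begin{align*}
  N(t):=\max_{0\le\lambda\le\lambda_*}\lambda^\nu\ent_\lambda(t).
\end{align*}
By \eqref{eq:init}, the initial density $\bar z_j$ is the mean of $\bar u$ over $(\bar x_{j-1},\bar x_j)$.
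Jensen's inequality gives
$\delta\bar z_j^\alpha=(\bar x_j-\bar x_{j-1})\bar z_j^{1+\alpha}
\le\int_{\bar x_{j-1}}^{\bar x_j}\bar u^{1+\alpha}\dd x$,
so \eqref{eq:bTF} implies $\delta\sum_{\xi_j\le s}\bar z_j^\alpha\le\bar bs^\nu$ for all $s\ge0$.
Consequently, for $\lambda>0$,
\begin{align*}
  \ent_\lambda(0)=\int_0^\infty\lambda e^{-\lambda s}\,\delta\sum_{\xi_j\le s}\bar z_j^\alpha\dd s
  \le\Gamma(1+\nu)\,\bar b\lambda^{-\nu}\le2\bar b\lambda^{-\nu}.
\end{align*}
Thus $N(0)\le2\bar b$.
Since $\nu+4+\frac5\alpha=\nu(1+\frac5\alpha)$ and $\theta\lambda\le\lambda_*$,
Lemma \ref{lem:diss} shows that
\begin{align*}
  \ddt\big(\lambda^\nu\ent_\lambda\big)
  \le C\big(\lambda^\nu\ent_{\theta\lambda}\big)^{1+5/\alpha}\le C_1N^{1+5/\alpha},
\end{align*}
where $C_1\ge1$ depends only on $\alpha$.
Up to the first time at which $N$ reaches $3\bar b$,
we therefore have $N(t)\le2\bar b+C_1(3\bar b)^{1+5/\alpha}t$.
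It follows that
\begin{align}
  \label{eq:N}
  N(t)\le3\bar b\qquad\text{for }0\le t\le\tau\,\bar b^{-5/\alpha},
  \qquad\text{with }\tau:=3^{-1-5/\alpha}C_1^{-1}\le1.
\end{align}

\subsection{End of the proof of Theorem \ref{thm:TF}}
Write $\kappa:=\bar b^{1/\alpha}$, and let $t\le\tau\kappa^{-5}$.
Taking $\lambda=\lambda_*$ in \eqref{eq:N}, we see that
$e^{-1/100}\delta z_j^\alpha\le3\bar b(200\delta)^\nu$ for $j=1,2$.
Hence $z_1,z_2\le C\kappa\delta^{4/5}$, and
\begin{align*}
  |\dot x_0|=\frac{|P_1|}\delta=\frac{z_1^2}{4\delta^3}\,\big|z_2^2+2z_1z_2-6z_1^2\big|
  \le M\delta^{1/5}\kappa^4,
\end{align*}
with $M$ depending only on $\alpha$.
Integration in time gives the first inequality in \eqref{eq:mainTF}.

That inequality remains valid when $\kappa$ is replaced by a larger number.
By Jensen's inequality for the probability measure $\bar u\dd x/\bar\xi(\ell)$ on $(a,\ell)$,
the quantity
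\begin{align*}
  \kappa=\sup_{\ell\in(a,b)}\ \bar\xi(\ell)^{-4/5}
  \left(\int_a^\ell\bar u^\alpha\,\frac{\bar u\dd x}{\bar\xi(\ell)}\right)^{1/\alpha}
\end{align*}
is non-decreasing in $\alpha$.
So the case $\alpha=\frac18$ implies all cases $\alpha>\frac18$, with the same $M$ and $\tau$.
Finally, for any $\alpha>0$, the bound $\kappa^5t\le1$ gives
\begin{align*}
  \kappa^4t\le\kappa^{-1}(\kappa^5t)^{\frac{1+\alpha}{5+\alpha}}
  =\big(\bar b^4t^{1+\alpha}\big)^{\frac1{5+\alpha}},
\end{align*}
which is the second inequality in \eqref{eq:mainTF}. \qed

\appendix

\section{Half weights at the boundary}
Theorem \ref{thm:TF} also holds if \eqref{eq:dTF} is defined with $\delta_0=\delta_K=\delta/2$.
The Laplacian is then still symmetric, and $\delta^2\Delta_jf/f_j$ is lowered by $1$ for $j\in\{1,K\}$.
In these two cells, replace $L_j$ by $L_j-1$ and $Q_j$ by $Q_j+1$.

Lemma \ref{lem:expand} remains true,
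since its left-hand side changes by at most $\gamma-1$, while its right-hand side grows by more.
The second inequality of Lemma \ref{lem:ineq} remains true because $\dss$ has increased.
For the first one, we need $4R\ge Q^2-9L^2$, as in \eqref{eq:R}, in the two modified cells.
At $j=1$, we now have $L=q-2$, $Q=q^2+2$ and $R=q^3+q^4$, so
\begin{align*}
  4R+9L^2-Q^2=(q^2+2q-3)^2+2(q^2-1)^2+(11q^2-24q+21)>0.
\end{align*}
The cell $j=K$ is symmetric.
The only other change is that $\dot x_0=\frac12\delta^{-3}z_1^2(z_2^2+2z_1z_2-9z_1^2)$,
which affects only the value of $M$.

\end{document}
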